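\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cory}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\dom}{\mathcal D}
\newcommand{\HH}{\mathcal H}
\newcommand{\hol}{\mathcal{H}ol}
\newcommand{\Cbb}{\mathbb C}
\newcommand{\Rbb}{\mathbb R}
\newcommand{\Nbb}{\mathbb N}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\za}{\zeta}
\newcommand{\si}{\sigma}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title[Log-convex weights and $d+1$ holomorphic functions]{Logarithmically convex weights and the moduli of $d+1$ holomorphic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Log-convex weight, proper holomorphic map, circular domain, Lov\'asz local lemma}

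\begin{abstract}
Let $w$ be a log-convex radial weight on the unit ball of $\Cbb^d$. We show that $w$ is equivalent to a sum of moduli of $d+1$ holomorphic functions, and that $d$ functions never suffice. This answers a question of Abakumov and Doubtsov. We prove the same for convex circular domains of finite type, for their products, and for strictly pseudoconvex domains with no symmetry. For $d\ge3$, convexity and smoothness alone do not guarantee that any finite number of functions suffices.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Weights}
By a \emph{weight function} we mean a continuous function $w:[0,1)\to(0,+\infty)$ which is non-decreasing and unbounded. It is \emph{log-convex} if $x\mapsto\log w(e^x)$ is convex on $(-\infty,0)$. The notation $u\asymp v$ means that $cu\le v\le Cu$. Here and below, $c$ and $C$ are positive constants which may change from line to line.

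All circular domains $\dom\subset\Cbb^d$ in this paper are bounded and complete, that is, $\la\dom\subset\dom$ for $|\la|\le1$. We write
\[
r(z)=\inf\{s>0:\ z\in s\dom\}
\]
for the Minkowski functional and $\hol(\dom)$ for the space of holomorphic functions. The problem is to find $f_1,\dots,f_M\in\hol(\dom)$, with $M$ as small as possible, such that
\begin{equation}\label{e_problem}
|f_1(z)|+\dots+|f_M(z)|\asymp w(r(z)),\quad z\in\dom.
\end{equation}
Equivalently, we want a holomorphic map $f:\dom\to\Cbb^M$ with $|f|\asymp w\circ r$.

\subsection{Motivations}
Ramey and Ullrich \cite{RU91} solved \eqref{e_problem} in the disk for $w(t)=1/(1-t)$ and $M=2$. Doubling weights were treated in \cite{AD12} and \cite{KP11}. General weights are covered by the following result of Abakumov and Doubtsov, in which strict convexity is understood as positivity of the principal curvatures.

\begin{theorem}[{\cite[Theorems~1.2 and 1.3]{AD15}}]\label{t_AD}
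For every strictly convex circular domain $\dom$ of class $\mathcal C^2$, there is a number $M=M(\dom)$ such that \eqref{e_problem} is solvable for all log-convex $w$. For the disk, $M=2$. If \eqref{e_problem} is solvable with some $M$, then $w$ is equivalent to a log-convex weight function.
\end{theorem}

Remark~4 in \cite{AD15} asks for the optimal $M$ in the ball of $\Cbb^d$, $d\ge2$. The proof of Theorem~\ref{t_AD} gives $M=2Q+1$, where $Q$ is the number of Aleksandrov--Ryll--Wojtaszczyk polynomials of each degree; see \cite{Al86}, \cite{Ko07}, \cite{RW83}. These homogeneous polynomials have no common zero on $\partial\dom$, so $Q\ge d$. The later paper \cite{AD18} solves the analogous problem on $\Cbb^d$ with $3Q$ entire functions. To our knowledge, the question has remained open.

\subsection{Main results}

\subsubsection{Circular domains}
For a convex circular domain $\dom$, put
\[
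N_a(v)=\max_{|\la|\le1}r(a+\la v)-1,\quad a\in\partial\dom,\ v\in\Cbb^d.
\]
We call $\dom$ \emph{doubling} if
\begin{equation}\label{e_doubling}
N_a(2v)\le CN_a(v),\quad a\in\partial\dom,\ v\in\Cbb^d.
\end{equation}
Convex circular domains of finite type, in particular those with real analytic boundary, are doubling. So are the $\ell^p$-balls, $1\le p<\infty$; see subsection~\ref{ss_examples}.

\begin{theorem}\label{t_main}
Let $\dom\subset\Cbb^d$ be a product of one or more circular domains, each of which is either strictly pseudoconvex of class $\mathcal C^2$, or convex and doubling. For a weight function $w$ and $M\in\Nbb$, the following are equivalent:
\begin{itemize}
\item[(i)] there exist $f_1,\dots,f_M\in\hol(\dom)$ satisfying \eqref{e_problem};
\item[(ii)] $M\ge d+1$ and $w$ is equivalent to a log-convex weight function.
\end{itemize}
\end{theorem}

Thus the optimal number is $d+1$ for the ball, for every domain in Theorem~\ref{t_AD}, and for the polydisk.

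As in \cite{AD15}, we replace $w$ by a series $\sum a_kt^{n_k}$ in which only two consecutive terms matter at any given $t$. In \cite{AD15}, the even and the odd terms are placed in different coordinates, which doubles the number of functions. We put $f=\sum a_kP_k$, where all the homogeneous maps $P_k$ take values in the same space $\Cbb^{d+1}$, and we make $P_k(z)$ and $P_{k+1}(z)$ linearly independent, uniformly in $z\in\partial\dom$ and in the degrees. The idea of obtaining uniform general position by adding small multiples of peak sections is due to Donaldson \cite{Do96}; see also \cite{Au97} and, for a recent application, \cite{HX26}. In place of his iterative scheme, we choose the multiples at random and apply the Lov\'asz local lemma.

\subsubsection{Domains without symmetry}
Circularity may be dropped altogether.

\begin{theorem}\label{t_spc}
Let $\dom\subset\Cbb^d$ be a bounded strictly pseudoconvex domain, and let $\rho$ be a defining function which is $\mathcal C^2$ and strictly plurisubharmonic in a neighborhood of $\overline\dom$. For every log-convex weight function $w$, there is a holomorphic map $f:\dom\to\Cbb^{d+1}$ such that
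\[
c\,w\bigl(e^{\rho(z)}\bigr)\le|f(z)|\le C\,w\bigl(e^{\rho(z)}\bigr),\quad z\in\dom.
\]
The constants depend only on $\rho$. No map into $\Cbb^d$ satisfies such estimates.
\end{theorem}

For instance, $1/\operatorname{dist}(z,\partial\dom)$ is equivalent to a sum of $d+1$ moduli.

\subsubsection{Arbitrary convex domains}
One might expect Theorem~\ref{t_main} to hold for the unit ball of every norm. This is false, and a single circle of degenerate boundary points is enough to destroy the conclusion.

\begin{theorem}\label{t_counter}
\textup{(a)} For each $d\ge3$, there is a convex circular domain in $\Cbb^d$ of class $\mathcal C^\infty$, strictly convex except along one circle, on which \eqref{e_problem} with $w(t)=1/(1-t)$ has no solution for any $M$.

\textup{(b)} Let $\mathcal S\subset\Cbb^3$ be the set of complex symmetric $2\times2$ matrices of operator norm less than $1$. On $\mathcal S$, problem \eqref{e_problem} has no solution for any $w$ and any $M$.
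\end{theorem}

\begin{rem}
We do not know whether Theorem~\ref{t_main} holds for all convex circular domains in $\Cbb^2$.
\end{rem}

\subsection{Applications}
We find the least number of Aleksandrov--Ryll--Wojtaszczyk polynomials and the least number of entire functions in the problem of \cite{AD18}. We also settle \eqref{e_problem} for all bounded symmetric domains.

\subsection{Organization of the paper}
Section~\ref{s_scheme} contains the part of the argument which is common to all domains. Strictly pseudoconvex domains and Theorem~\ref{t_spc} are the subject of Section~\ref{s_spc}. In Section~\ref{s_convex}, we turn to convex domains and prove Theorems~\ref{t_main} and \ref{t_counter}. The applications are given in Section~\ref{s_appl}.

\section{General scheme}\label{s_scheme}

\subsection{Necessary conditions}\label{ss_nec}
Suppose that \eqref{e_problem} holds. Restricting the functions to a disk $\{\la a:|\la|<1\}$ with $r(a)=1$, we see from Theorem~\ref{t_AD} that $w$ is equivalent to a log-convex weight function.

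The maps $f$ in Theorems~\ref{t_main} and \ref{t_spc} are proper, since $w$ is unbounded. So $M\ge d+1$ by the following classical argument. A proper holomorphic map $f:\dom\to\Cbb^d$ is a finite branched covering of $\Cbb^d$; see \cite[Section~15.1]{Ru80}. The elementary symmetric functions of the values of $z_1$ on the fiber $f^{-1}(y)$ are bounded entire functions of $y$, hence constants. Thus $z_1$ takes only finitely many values on $\dom$, which is absurd.

\subsection{Log-convex weight functions: reduction to monomials}
Let $t_*=1$ or $t_*=+\infty$. Consider a function
\[
T(t)=\max_{n\ge0}A_nt^n,\quad 0\le t<t_*,
\]
where $A_0>0$, $A_n\ge0$ and $A_nt^n\to0$ for every $t<t_*$. We call $T$ a \emph{tropical weight} if $T(t)/t^n\to\infty$ as $t\to t_*$, for every $n$.

Given a log-convex $w$, put $A_n=\inf_{0<t<1}w(t)t^{-n}$. The resulting tropical weight satisfies the known estimate (cf.\ \cite{BDL99}, \cite{AD18})
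\begin{equation}\label{e_trop}
\max\{w(0),\,tw(t)\}\le T(t)\le w(t),\quad 0\le t<1.
\end{equation}
Indeed, fix $t\in(0,1)$. By convexity, there is $\beta\ge0$ such that $w(s)s^{-\beta}\ge w(t)t^{-\beta}$ for all $s\in(0,1)$. For $n=\lceil\beta\rceil$, this gives $A_nt^n\ge w(t)t^{n-\beta}\ge tw(t)$. The remaining inequalities are obvious.

\subsection{Thinning of a tropical weight}
The first step in the next proof comes from \cite{AD18}. The two rounds of deletions are added in order to leave only two interacting terms.

\begin{lemma}\label{l_thin}
Let $T$ be a tropical weight and let $h>0$. There are monomials $b_k(t)=a_kt^{n_k}$, with $a_k>0$ and $0=n_0<n_1<\cdots$, such that $e^{-4h}T\le\max_kb_k\le T$ and, for every $t\in[0,t_*)$, there is $k$ with
\begin{equation}\label{e_two}
\sum_{j\ne k,k+1}b_j(t)\le\frac{b_k(t)+b_{k+1}(t)}{e^h-1}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\ell_0,\ell_1,\dots$ be the lines which form the graph of $\Phi(x)=\log T(e^x)$, in the order of increasing slopes; $\ell_0$ is constant. For $i<j$, let $E(i,j)$ be the value of $\Phi-\ell_i$ at the point where $\ell_i=\ell_j$. This is the maximum of $\Phi-\max(\ell_i,\ell_j)$ between the intervals on which the two lines touch $\Phi$. Clearly, $E(i,i+1)=0$. As $j\to\infty$, the crossing point tends to $\log t_*$, so $E(i,j)\to\infty$.

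In any subsequence of the lines, define the \emph{margin} of $\ell_j$, $j>0$, as the maximum over $x$ of the amount by which $\ell_j(x)$ exceeds all other lines of the subsequence. Deleting lines does not decrease the remaining margins. If $\ell_j$ has neighbors $\ell_i$, $\ell_k$ and margin $\mu$, then
\begin{equation}\label{e_margin}
\min\{E(i,j),E(j,k)\}\le\mu,\qquad E(i,k)\le\mu+\max\{E(i,j),E(j,k)\}.
\end{equation}
For the first inequality, evaluate the lines at a point where $\ell_j=\Phi$. The second holds because deleting $\ell_j$ lowers the upper envelope by at most $\mu$.

Put $i_0=0$, and let $i_{p+1}$ be the largest $j$ with $E(i_p,j)\le h$. Then $E(i_p,i_{p+2})>h$. Start with the subsequence $\{\ell_{i_p}\}$. First, run through the odd $p$ and delete each line whose current margin is less than $h$. By \eqref{e_margin}, we now have $E\le2h$ for all pairs of neighbors. Second, do the same for the even $p\ge2$. An even line which has lost both odd neighbors has margin greater than $h$, so it survives. Hence the second round never deletes three consecutive lines, and in the end $E\le4h$ for all pairs of neighbors.

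Denote the surviving lines by $L_k(x)=\log a_k+n_kx$. We have shown that $\Phi-4h\le\max_kL_k\le\Phi$. For each $k\ge1$, there is a point $x_k$ at which $L_k$ exceeds all other $L_j$ by at least $h$. These points increase to $\log t_*$; put $x_0=-\infty$. On $[x_k,x_{k+1}]$, comparison of the slopes gives $L_{j+1}\le L_j-h$ for $j\ge k+1$, and $L_{j-1}\le L_j-h$ for $1\le j\le k$. Summing two geometric series, we get \eqref{e_two}.
\end{proof}

\begin{lemma}\label{l_sum}
Let $\de\in(0,1]$, and apply Lemma~\ref{l_thin} with $h=\log(1+2/\de)$. Let $t:\Omega\to[0,t_*)$ be a continuous function on a domain $\Omega$. Suppose that holomorphic maps $P_k:\Omega\to\Cbb^{d+1}$ satisfy
\[
|P_k|\le t^{n_k},\qquad |a_kP_k+a_{k+1}P_{k+1}|\ge\de\bigl(b_k(t)+b_{k+1}(t)\bigr),\quad k\ge0.
\]
Then $f=\sum a_kP_k$ is holomorphic, and $\frac\de3e^{-4h}T(t)\le|f|\le3T(t)$ on $\Omega$.
\end{lemma}

\begin{proof}
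By \eqref{e_two}, the power series $\sum b_k$ converges on $[0,t_*)$, so the series for $f$ converges locally uniformly. At a given point, choose $k$ as in \eqref{e_two} and put $b=b_k+b_{k+1}$. Then $\de b/2\le|f|\le3b/2$ and $\frac23e^{-4h}T\le b\le2T$.
\end{proof}

\subsection{Random perturbations}\label{ss_random}
Let $K$ be a set with a bounded \emph{quasi-distance} $\si$. This means that $\si\ge0$ is symmetric, vanishes on the diagonal, and satisfies $\si(z,\za)\le C(\si(z,a)+\si(a,\za))$. Let $\HH_n$, $n\ge0$, be linear spaces of bounded functions on $K$, with $1\in\HH_0$. For a vector function $F$, put $\|F\|=\sup_K|F|$. We make two assumptions, with constants independent of $n$, $a$, $s$ and $R$.
\begin{itemize}
\item[(D)] There is $\nu\in\Nbb$ such that, for $s>0$ and $R\ge1$, a ball of radius $Rs$ contains at most $CR^\nu$ points with mutual distances at least $s$.
\item[(P)] For $n\ge1$ and $a\in K$, there is $g\in\HH_n$ such that $|g(z)|\ge c$ whenever $\si(a,z)\le c/n$, and
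\[
|g(z)|\le C_k\bigl(1+n\si(a,z)\bigr)^{-k},\quad z\in K,\ k\in\Nbb.
\]
\end{itemize}
Oscillation up to a unimodular factor is measured by
\[
\omega_n(z,\za)=\sup\Bigl\{\min_{|\la|=1}|F(z)-\la F(\za)|:\ F\in\HH_m^{d+1},\ m\le n,\ \|F\|\le1\Bigr\}.
\]

\begin{definition}
Fix $A\ge1$ and $M\le d+1$. A set $\Sigma\subset K\times[0,1]$ is \emph{$(n,M)$-thin with constant $A$} if, for every ball $B$ of radius $1/(An)$ and every $\eta\in(0,1)$, the set $\Sigma\cap(B\times[0,1])$ splits into at most $A\eta^{2-2M}$ pieces, on each of which $\omega_n(z,z')+|\tau-\tau'|\le\eta$.
\end{definition}

\begin{lemma}\label{l_random}
Assume \textup{(D)} and \textup{(P)}. Given $A$, $M$ and $\ep\in(0,1)$, there is $\eta>0$ with the following property. Let $n\ge1$ and $0\le m\le n$. Let $F\in\HH_m^M$ and $W\in\HH_n^M$ have norms at most $1$, and let $\Sigma\subset K\times[\ep,1]$ be $(n,M)$-thin with constant $A$. Then there is $G\in\HH_n^M$ such that $\|G-W\|\le\ep$ and
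\[
|(1-\tau)F(z)+\tau\la G(z)|\ge\eta,\quad (z,\tau)\in\Sigma,\ |\la|=1.
\]
\end{lemma}

We use the local lemma of Erd\H os and Lov\'asz in the following form; see \cite[Corollary~5.1.2]{AS}. Consider finitely many events of probability at most $p$, each determined by some members of a family of independent random variables. If each event shares variables with at most $N$ others and $ep(N+1)\le1$, then with positive probability none of the events occurs.

\begin{proof}
The constants below may depend on $A$, $M$ and $\ep$, but not on $n$ or $\eta$. Put $\kappa=\min(c,1/A)$, with $c$ from (P). Choose a maximal set $\{z_j\}\subset K$ with mutual distances at least $\kappa/n$. It is finite, and the balls $B_j$ of radius $\kappa/n$ centered at $z_j$ cover $K$. Let $g_j$ be given by (P) for $a=z_j$. Summing over dyadic annuli with the help of (D) and of (P) with $k=4\nu$, we obtain, for $z\in K$ and $R\ge1$,
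\[
\sum_j|g_j(z)|\le C_0,\qquad \sum_{j:\ n\si(z_j,z)\ge R}|g_j(z)|\le C_0R^{-3\nu},
\]
where $C_0\ge1$. Take $R=\eta^{-1/(2\nu)}$. For small $\eta$, the second sum is at most $\eta$.

Let $\xi_j$ be independent random vectors, uniformly distributed in the ball of radius $\ep/C_0$ in $\Cbb^M$. Put
\[
G=W+\sum_jg_j\xi_j,\qquad \widetilde G(z)=W(z)+\sum_{j:\ n\si(z_j,z)<R}g_j(z)\xi_j.
\]
Then $\|G-W\|\le\ep$, $\|G\|\le2$ and $\|G-\widetilde G\|\le\eta$.

For each $j$, split $\Sigma\cap(B_j\times[0,1])$ as in the definition of thinness, and pick one point $(z,\tau)$ in each piece. Combine it with every $\la$ from an $\eta$-net of the unit circle. This gives at most $C\eta^{1-2M}$ \emph{test triples} for each $j$. To a test triple, attach the event
\[
|(1-\tau)F(z)+\tau\la\widetilde G(z)|\le10\eta.
\]
The coefficient of $\xi_j$ here has modulus at least $c\ep$. Conditioning on the other vectors, we see that the event has probability at most $C\eta^{2M}$.

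Events attached to $B_i$ and $B_j$ share a variable only if $\si(z_i,z_j)\le CR/n$. By (D), each event shares variables with at most
\[
CR^\nu\eta^{1-2M}=C\eta^{1/2-2M}
\]
others. So the local lemma applies once $\eta$ is small enough, independently of $n$. Fix an outcome for which none of the events occurs. Then $|(1-\tau)F(z)+\tau\la G(z)|\ge9\eta$ at all test triples.

Now let $(z',\tau')\in\Sigma$ and $|\la'|=1$, and let $(z,\tau)$ be the chosen point of a piece containing $(z',\tau')$. There are unimodular $\mu_1,\mu_2$ such that $|F(z')-\mu_1F(z)|\le\eta$ and $|G(z')-\mu_2G(z)|\le2\eta$. Take $\la$ in the net with $|\la-\la'\mu_2/\mu_1|\le\eta$. Changing the three variables one at a time, we get
\[
|(1-\tau')F(z')+\tau'\la'G(z')|\ge9\eta-2\eta-3\eta-2\eta\ge\eta. \qedhere
\]
\end{proof}

\subsection{Induction construction}\label{ss_ind}
Suppose that $K'\subset K$ and that $K'\times\{1\}$ is $(n,M)$-thin for all $n\ge1$, with a fixed constant. Apply Lemma~\ref{l_random} with $F=W=0$ and $\ep=1/2$, and append zero coordinates if $M<d+1$. We obtain $\gamma\in(0,1/4]$ and maps $W_n\in\HH_n^{d+1}$ such that
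\begin{equation}\label{e_W}
\|W_n\|\le\tfrac12,\qquad |W_n|\ge2\gamma\ \text{ on }K'.
\end{equation}
For $n=0$, take $W_0=(\frac12,0,\dots,0)$. Every step of the induction below starts from a new map $W_n$, so the losses do not accumulate.

\begin{lemma}\label{l_chain}
Assume \textup{(D)}, \textup{(P)} and \eqref{e_W}. Given $A$, there is $\de>0$ with the following property. Let $0=n_0<n_1<\cdots$, and let $\Sigma_k\subset K'\times[0,1]$ be $(n_{k+1},d+1)$-thin with constant $A$. Then there are $F_k\in\HH_{n_k}^{d+1}$ such that $\|F_k-W_{n_k}\|\le\gamma$ and
\[
|(1-\tau)F_k(z)+\tau\la F_{k+1}(z)|\ge\de,\quad (z,\tau)\in\Sigma_k,\ |\la|=1,\ k\ge0.
\]
\end{lemma}

\begin{proof}
Put $F_0=W_0$ and $\ep=\gamma/4$. Given $F_k$, we have $\|F_k\|\le1$ and $|F_k|\ge\gamma$ on $K'$. Let $F_{k+1}$ be the map provided by Lemma~\ref{l_random} for $F=F_k$, $W=W_{n_{k+1}}$ and $\Sigma=\Sigma_k\cap\{\tau\ge\ep\}$. For $\tau\ge\ep$, the expression in question is at least $\eta$. For $\tau<\ep$, it is at least $(1-\ep)\gamma-\ep\ge\gamma/2$. So $\de=\min(\eta,\gamma/2)$ works.
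\end{proof}

\subsection{Admissible circular domains}\label{ss_adm}
For $X\in\Cbb^{d+1}$, write $X=(X',X'')$ with $X'\in\Cbb^d$ and $X''\in\Cbb$.

\begin{definition}
A circular domain $\dom\subset\Cbb^d$ with continuous $r$ is \emph{admissible} if there is $\de\in(0,1]$ with the following property. For all integers $0=n_0<n_1<\cdots$, there are homogeneous polynomial maps $P_k:\Cbb^d\to\Cbb^{d+1}$ of degree $n_k$ such that, on $\Cbb^d$,
\begin{gather}
\de r^{n_k}\le|P_k'|\le|P_k|\le r^{n_k},\label{e_adm1}\\
|\alpha P_k+\beta P_{k+1}|\ge\de\bigl(|\alpha|r^{n_k}+|\beta|r^{n_{k+1}}\bigr),\quad\alpha,\beta\in\Cbb.\label{e_adm2}
\end{gather}
\end{definition}

The unit disk is admissible: take $P_k(z)=2^{-1/2}z^{n_k}(1,(-1)^k)$. For $d\ge2$, we use the following test.

\begin{lemma}\label{l_adm}
Let $r$ be continuous, let $K=\partial\dom$, and let $\HH_n$ consist of the homogeneous polynomials of degree $n$. Suppose that some quasi-distance satisfies \textup{(D)}, \textup{(P)} and
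\begin{itemize}
\item[(L)] for $\eta\in(0,1)$, every ball of radius $c/n$ splits into at most $C\eta^{2-2d}$ pieces on which $\omega_n\le\eta$.
\end{itemize}
Then $\dom$ is admissible.
\end{lemma}

\begin{proof}
By (L), $K\times\{1\}$ is $(n,d)$-thin, so \eqref{e_W} holds with $K'=K$ and $W_n''=0$. Also, $K\times[0,1]$ is $(n,d+1)$-thin. Lemma~\ref{l_chain} with $\Sigma_k=K\times[0,1]$ gives \eqref{e_adm1} and \eqref{e_adm2} on $\partial\dom$. They extend to $\Cbb^d$ by homogeneity and continuity.
\end{proof}

\begin{lemma}\label{l_prod}
A product of two admissible domains is admissible.
\end{lemma}

\begin{proof}
Let $r_1,r_2$ be the Minkowski functionals of the factors, so $r=\max(r_1,r_2)$. Let $U_k,V_k$ be the corresponding polynomial maps, with a common $\de$. Put $\kappa=\de^2/8$. Let $\kappa_k=\kappa$ for odd $k$ and $\kappa_k=1$ for even $k$, and define
\[
P_k=\bigl(\kappa_kU_k',\ \kappa_{k+1}V_k',\ \kappa_kU_k''+\kappa_{k+1}V_k''\bigr).
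\]
Then $\kappa\de r^{n_k}\le|P_k'|\le|P_k|\le2r^{n_k}$. Fix $k$, $\alpha$, $\beta$ and a point, and put
\begin{align*}
p_0&=\kappa_k|\alpha|r_1^{n_k},& p_1&=\kappa_{k+1}|\beta|r_1^{n_{k+1}},& X&=\kappa_k\alpha U_k+\kappa_{k+1}\beta U_{k+1},\\
q_0&=\kappa_{k+1}|\alpha|r_2^{n_k},& q_1&=\kappa_k|\beta|r_2^{n_{k+1}},& Y&=\kappa_{k+1}\alpha V_k+\kappa_k\beta V_{k+1}.
\end{align*}
We claim that $\alpha P_k+\beta P_{k+1}=(X',Y',X''+Y'')$ has norm at least $\kappa\max(p_0,p_1,q_0,q_1)$. This implies that the maps $P_k/2$ satisfy \eqref{e_adm1} and \eqref{e_adm2} with the constant $\kappa^2/4$.

We may assume that the maximum equals $1$. Then one of the four numbers is at most $\kappa$. Indeed, for odd $k$, we have $p_0\le\kappa q_0$ if $r_1\le r_2$, and $q_1\le\kappa p_1$ otherwise; the case of even $k$ is symmetric.

Suppose that the claim fails. Then $|X|$ and $|Y|$ differ by less than $2\kappa$. Since $\de(p_0+p_1)\le|X|\le p_0+p_1$, and similarly for $Y$, both $p_0+p_1$ and $q_0+q_1$ exceed $\de-2\kappa\ge\de/2$. Next, $|X'|<\kappa$ and \eqref{e_adm1} give
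\[
\min(p_0,p_1)>\de\max(p_0,p_1)-\kappa\ge\de^2/4-\kappa=\kappa.
\]
In the same way, $\min(q_0,q_1)>\kappa$, a contradiction.
\end{proof}

\section{$\dom$ is a strictly pseudoconvex domain}\label{s_spc}

\subsection{Two settings}
We treat two cases together. Each involves a manifold $X$ and a line bundle $L$ with a $\mathcal C^2$ Hermitian metric of positive curvature.

\emph{Case I: $\dom$ is circular and strictly pseudoconvex of class $\mathcal C^2$, $d\ge2$.} Apply Hopf's lemma to a plurisubharmonic defining function on the disks $\{\la a:|\la|\le1\}$, $a\in\partial\dom$. It shows that every ray meets $\partial\dom$ once and transversally, so $r\in\mathcal C^2(\Cbb^d\setminus\{0\})$. Let $X=\mathbb P^{d-1}$ and $L=\mathcal O(1)$. A section of $L^n$ is a homogeneous polynomial $P$ of degree $n$, and we give it the pointwise norm $|P|/r^n$. The curvature is positive because $\log r$ is a defining function. Take $K$ and $\HH_n$ as in Lemma~\ref{l_adm}, and let $\si$ be the square of the Fubini--Study distance. We identify points of $K$ with their images in $X$.

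\emph{Case II: $\dom$ and $\rho$ are as in Theorem~\ref{t_spc}.} Fix a small $s_0>0$, and consider the neighborhoods $X=\{\rho<2s_0\}$ and $K=\{\rho\le s_0\}$ of $\overline\dom$. Let $L$ be the trivial bundle with the norm $|\cdot|e^{-\rho}$. Put $\HH_n=\{Pe^{-n\rho}:P\in\hol(X)\}$ and $\si(z,\za)=|z-\za|^2$.

Property (D) is clear in both cases.

\subsection{Auxiliary estimates}
The construction of peak sections is standard (cf.\ \cite{Do96}); we recall it because the metric is only $\mathcal C^2$. Around $a\in K$, use affine coordinates $y$ centered at $a$, in a ball of a fixed small radius. Subtracting the pluriharmonic part of the second order Taylor polynomial from a local potential, we obtain a holomorphic frame $e_a$ of $L$ with norm $e^{-\varphi_a}$, where, uniformly in $a$,
\begin{equation}\label{e_frame}
c|y|^2\le\varphi_a(y)\le C|y|^2,\qquad|\nabla\varphi_a(y)|\le C|y|.
\end{equation}

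\begin{lemma}
Property \textup{(P)} holds in Cases I and II.
\end{lemma}

\begin{proof}
The manifold $X$ is either compact K\"ahler or a pseudoconvex domain. So, by the H\"ormander--Demailly theorem \cite{De82}, for large $n$, every $\bar\partial$-closed $L^n$-valued $(0,1)$-form $v$ in $L^2$ equals $\bar\partial u$ with $\|u\|_{L^2}\le C\|v\|_{L^2}$. (One may first smooth the metric, changing its potential by at most $1/n$.)

Let $\chi$ be a cut-off function in the coordinate ball, equal to $1$ on the ball of half the radius. The form $v=\bar\partial(\chi e_a^n)$ has pointwise norm at most $Ce^{-cn}$, so $\|u\|_{L^2}\le Ce^{-cn}$. Every smooth function $U$ satisfies
\[
|U(0)|\le C\Bigl(s^{-\dim X}\|U\|_{L^2(|y|<s)}+s\sup_{|y|<s}|\bar\partial U|\Bigr);
\]
see \cite[Lemma~4.4]{HW68}. Apply this around an arbitrary point $b\in K$, with $U=u/e_b^n$ and $s=c/\sqrt n$. By \eqref{e_frame}, the pointwise norm of $u$ on $K$ is at most $Ce^{-cn}$, with a smaller $c$.

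Hence the holomorphic section $\chi e_a^n-u$ has norm at most $Ce^{-cn\si(a,z)}$ on $K$. For large $n$, its norm is at least $c$ when $\si(a,z)\le1/n$. For the finitely many remaining $n$, take $g(z)=\langle z,a\rangle^n$ in Case~I and $g=e^{-n\rho}$ in Case~II.
\end{proof}

Let $a\in K$ in Case~I, and let $a\in\dom$ in Case~II. For a fixed small $\kappa$, the ball $|y|<2\kappa/\sqrt n$ lies in $K$. Let $F\in\HH_m^{d+1}$, $m\le n$, $\|F\|\le1$. Up to a unimodular factor, $F$ equals $He^{-m\varphi_a}$ on this ball, where $H$ is holomorphic and $|H|\le C$. The Cauchy estimates and \eqref{e_frame} give
\begin{equation}\label{e_lip}
\omega_n(y,y')\le C\sqrt n\,|y-y'|,\quad |y|,|y'|\le\kappa/\sqrt n.
\end{equation}
In Case~I, $X$ has real dimension $2d-2$, so \eqref{e_lip} implies (L). By Lemma~\ref{l_adm}, we have proved the following.

\begin{lemma}\label{l_spc_adm}
Strictly pseudoconvex circular domains of class $\mathcal C^2$ are admissible.
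\end{lemma}

In Case~II, the set $\dom\times[0,1]$ has one dimension too many to be thin. However, we only need certain graphs over $\dom$, and these are thin no matter how steep they are.

\begin{lemma}\label{l_graph}
In Case II, let $0\le m<n$, $\theta\in\Rbb$ and $\psi=(n-m)\rho+\theta$. Then $\dom\times\{1\}$ and the graph of $\tau=e^\psi/(1+e^\psi)$ over $\dom$ are $(n,d+1)$-thin, with a constant depending only on $\rho$.
\end{lemma}

\begin{proof}
If $A$ is large, then a ball of $\si$-radius $1/(An)$ which meets $\dom$ lies in a cube of side $c/\sqrt n$ on which \eqref{e_lip} holds. Rescale this cube to the unit cube of $\Rbb^{2d}$, and divide it into $N^{2d}$ equal cells. On each cell, $\omega_n\le C/N$. This proves the claim for $\dom\times\{1\}$.

Divide $[0,1]$ into $N$ equal intervals. It remains to show that the graph meets at most $CN^{2d}$ products of a cell and an interval. In the rescaled variables, the second derivatives of $\psi$ are bounded by a constant, since $n-m\le n$. Fix a large constant $C_1$. If $|\nabla\psi|\le C_1$ at the center of the cube, then $\tau$ is $C$-Lipschitz and we are done.

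Otherwise, $\min|\partial_i\psi|\ge c\max|\nabla\psi|$ on the cube for some $i$. So a level set of $\psi$ meets at most $C$ cells in each column parallel to the $i$th axis, and at most $CN^{2d-1}$ cells in all. The number of intervals met over a given cell is at most one plus the number of values $j/N$ taken by $\tau$ on that cell. Hence the total is at most $N^{2d}+(N+1)CN^{2d-1}$.
\end{proof}

\subsection{Proof of Theorem~\ref{t_spc}}
By Lemma~\ref{l_graph}, subsection~\ref{ss_ind} applies with $K'=\dom$. Let $\de$ be given by Lemma~\ref{l_chain} for the thinness constant of Lemma~\ref{l_graph}; it depends only on $\rho$. Now take $T$ from \eqref{e_trop}, and choose $h$ and the monomials $b_k$ as in Lemma~\ref{l_sum}. Put $t=e^\rho$, and let $\Sigma_k$ be the graph over $\dom$ of
\[
\tau_k=\frac{b_{k+1}(t)}{b_k(t)+b_{k+1}(t)}.
\]
This graph has the form considered in Lemma~\ref{l_graph}, with $m=n_k$ and $n=n_{k+1}$. Let $F_k$ be given by Lemma~\ref{l_chain}. Taking $\la=1$ there, we see that the holomorphic maps $P_k=t^{n_k}F_k$ satisfy the assumptions of Lemma~\ref{l_sum}. Thus $|f|\asymp T(e^\rho)$ for $f=\sum a_kP_k$. Since $e^\rho\ge c$ on $\dom$, \eqref{e_trop} gives the required estimates, with constants independent of $w$. The last assertion of the theorem was proved in subsection~\ref{ss_nec}. \qed

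\section{$\dom$ is a convex circular domain}\label{s_convex}

\subsection{A quasi-distance on the boundary}
Let $\dom$ be convex, circular and doubling, $d\ge2$. We verify the assumptions of Lemma~\ref{l_adm}. The quasi-distance used below is a variant of the one introduced by McNeal \cite{Mc94} for convex domains of finite type.

The function $N_a$ is non-negative and convex, and $N_a(\la v)\le|\la|N_a(v)$ for $|\la|\le1$. Its value does not change when $a$ or $v$ is multiplied by a unimodular number. Convexity and \eqref{e_doubling} give, for $a,b\in\partial\dom$,
\begin{equation}\label{e_N}
N_a(u+v)\le C\bigl(N_a(u)+N_a(v)\bigr),\qquad N_b(v)\le C\bigl(N_a(b-a)+N_a(v)\bigr).
\end{equation}
For the second estimate, write $b+\la v$ as the midpoint of $a+2(b-a)$ and $a+2\la v$. By \eqref{e_N}, $N_a(b-a)$ is symmetric and satisfies the triangle inequality, both up to a constant factor. After symmetrization, we obtain a bounded quasi-distance
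\[
\si(a,b)\asymp\min_{|\la|=1}N_a(\la b-a).
\]

To check (D), consider points $b_i$ with $\si(a,b_i)\le Rs$ and $\si(b_i,b_j)\ge s$ for $i\ne j$. After rotating them, we may assume that all $b_i-a$ lie in the symmetric convex body $U=\{N_a\le CRs\}$. If $b_i-b_j\in\theta U$ with $0<\theta\le1$, then \eqref{e_N} yields $s\le CN_{b_j}(b_i-b_j)\le C\theta Rs$. Thus the sets $b_i+(c/R)U$ are disjoint, and comparison of volumes gives (D) with $\nu=2d$.

\subsection{Peak polynomials}
Fix $a\in\partial\dom$ and $n\ge1$. Let $\ell$ be a linear functional with $|\ell|\le r$ and $\ell(a)=1$. Write $z\in\partial\dom$ as $z=\ell(z)a+v$, where $v\in\ker\ell$. Since $|\ell(u)|\le N_a(u)$ and $N_a(\la a)=|\la|$, \eqref{e_N} implies
\begin{equation}\label{e_sigma}
\si(a,z)\asymp1-|\ell(z)|+N_a(v).
\end{equation}
Let $|\cdot|_*$ be the norm on $\ker\ell$ whose unit ball is $V=\{v\in\ker\ell:N_a(v)\le1/n\}$. By convexity and \eqref{e_doubling},
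\begin{equation}\label{e_norm}
|v|_*\le1+nN_a(v)\le C(1+|v|_*)^C.
\end{equation}

Let $|u|_*=1$. Choose a unimodular $\la$ and a functional $\ell'$ such that $|\ell'|\le r$ and $\ell'(a+\la u)=1+1/n$. We have $|\ell'(a)|+|\ell'(v)|\le1+1/n$ for $v\in V$, with equality at $v=u$. Hence $0\le\ell'(a)\le1$, and
\[
\beta:=1+1/n-\ell'(a)=|\ell'(u)|=\max_V|\ell'|\ge1/n.
\]
Therefore, the functional $\phi=(\ell'-\ell)/(n\beta)$ satisfies
\[
|\ell+\phi|\le r,\qquad n|\phi(a)|\le1,\qquad n|\phi(v)|\le|v|_*,\qquad n|\phi(u)|=1.
\]
Let $u$ run through a $\frac12$-net of the unit sphere of $|\cdot|_*$. We obtain functionals $\phi_1,\dots,\phi_J$, $J\le5^{2d-2}$, such that $|\ell+\phi_j|\le r$ and
\begin{equation}\label{e_phi}
\tfrac12|v|_*-1\le n\max_j|\phi_j(z)|\le|v|_*+1,\quad z\in\partial\dom.
\end{equation}

Fix a smooth function $\chi\ge0$ with integral $1$ and compact support in $(0,5^{-2d})$. Define a homogeneous polynomial of degree $n$ by
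\[
g(z)=\int_{\Rbb^J}\Bigl(\ell(z)+\sum_{j=1}^Js_j\phi_j(z)\Bigr)^n\chi(s_1)\cdots\chi(s_J)\,ds.
\]
On the support of the integrand, $\sum s_j\le1/25$. The expression in parentheses is a convex combination of $\ell$ and the $\ell+\phi_j$, so its modulus is at most $(1+|\ell(z)|)/2$ on $\partial\dom$. If $|v|_*\ge4$, then we integrate by parts $k$ times in the variable $s_j$ for which $|\phi_j(z)|$ is largest, gaining a factor $C_k(n|\phi_j(z)|)^{-k}$. In all cases, \eqref{e_phi} gives
\[
|g(z)|\le C_k\,e^{-n(1-|\ell(z)|)/2}(1+|v|_*)^{-k}.
\]
Together with \eqref{e_sigma} and \eqref{e_norm}, this proves the upper estimate in (P).

Now let $\si(a,z)\le c/n$ with a small $c$. By \eqref{e_sigma} and \eqref{e_doubling}, we have $|\ell(z)|\ge1-\frac1{2n}$ and $|v|_*\le\frac12$. So $|\sum s_j\phi_j(z)|\le\frac{3}{25n}|\ell(z)|$, whence $|g(z)|\ge\frac12|\ell(z)|^n\ge\frac14$. This completes the proof of (P).

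The same inequalities show that such a point $z$ is proportional to a point of $a+V$. For $u\in2V$, we have $1\le r(a+u)\le1+C/n$. Let $F\in\HH_m^{d+1}$, $m\le n$, $\|F\|\le1$. The holomorphic map $F(a+u)$ and the convex function $n(r(a+u)-1)$ are bounded by a constant on $2V$. Hence they are $C$-Lipschitz on $V$ with respect to $|\cdot|_*$, and so is $F(a+u)/r(a+u)^m$. Since $V$ is covered by $C\eta^{2-2d}$ translates of $\eta V$, property (L) follows. Thus Lemma~\ref{l_adm} gives the next statement.

\begin{lemma}\label{l_cvx_adm}
Doubling convex circular domains are admissible.
\end{lemma}

\subsection{Proof of Theorem~\ref{t_main}}\label{ss_main}
The implication (i)$\Rightarrow$(ii) was proved in subsection~\ref{ss_nec}. For the converse, we may assume that $w$ is log-convex and $M=d+1$. By Lemmas~\ref{l_spc_adm}, \ref{l_cvx_adm} and \ref{l_prod}, $\dom$ is admissible with some constant $\de$. Take $T$ from \eqref{e_trop}, and choose $h$ and the monomials $a_kt^{n_k}$ as in Lemma~\ref{l_sum}. The maps $P_k$ from \eqref{e_adm1} and \eqref{e_adm2} satisfy the assumptions of that lemma with $t=r$. Hence $|\sum a_kP_k|\asymp T\circ r\asymp w\circ r$. \qed

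\subsection{Examples of doubling domains}\label{ss_examples}
Let $\dom$ be convex and circular, of class $\mathcal C^q$, and of type at most $q$. The last condition means that, for $a\in\partial\dom$ and $|u|=1$, the Taylor polynomial $\pi$ of order $q$ of the function $\varphi(\la)=r(a+\la u)-1$ at $0$ is non-zero. By compactness, $\max_{|\la|\le s}|\pi|\ge cs^q$ for $s\le1$, while the remainder is uniformly $o(s^q)$. Since $\varphi(\la)+\varphi(-\la)\ge0$, we have, for some $s_0>0$,
\[
N_a(su)=\max_{|\la|\le s}|\varphi|\asymp\max_{|\la|\le s}|\pi|,\quad s\le s_0.
\]
As $\deg\pi\le q$, this gives \eqref{e_doubling} for $|v|\le s_0/2$. For $|v|\ge s_0/2$, convexity gives $N_a(v)\asymp|v|$. A compact real analytic boundary contains no open piece of a complex line, so it has finite type by compactness.

For the $\ell^p$-ball, $1\le p<\infty$, the function $r(a+\la v)^p-1$ is the sum of a real linear function of $\la v$ and $d$ non-negative Taylor remainders, one for each coordinate. Its maximum over $|\la|\le1$ is comparable to the sum of the maxima of these $d+1$ terms. The maximum of the $j$th remainder is comparable to $(|a_j|+|v_j|)^{p-2}|v_j|^2$. This gives \eqref{e_doubling} for $r(v)\le2$, and for $r(v)\ge2$ we use $r(v)-1\le N_a(v)\le r(v)$.

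\subsection{Proof of Theorem~\ref{t_counter}}
Both examples rest on the fact that a vector cannot correlate with many almost orthogonal vectors. Namely, in a Hilbert space,
\begin{equation}\label{e_bessel}
\Bigl|\sum_{i=1}^N\langle\Psi_0,\Psi_i\rangle\Bigr|^2\le\|\Psi_0\|^2\sum_{i,k=1}^N\langle\Psi_i,\Psi_k\rangle.
\end{equation}

\subsubsection{Part \textup{(a)}}
For $y\in\Rbb^2$, put
\[
G(y)=\max\bigl\{0,\ |y-(1,1)|+2(y_1+y_2)-3\bigr\}.
\]
This function is convex, Lipschitz and non-decreasing in each variable, and it vanishes for $y_1,y_2\le1/4$. For $j\ge4$, let $G_j$ be the convolution of $G$ with a smooth probability density supported in the disk $|y|\le j^{-2}$. Define
\[
g(y)=\sum_{j\ge4}\ep_jG_j(8^jy).
\]
Here the numbers $\ep_j\in(0,j^{-2})$ decrease so fast that $g\in\mathcal C^\infty$ and, for each $j$, the sum of all terms after the $j$th is at most $\ep_jj^{-2}$ on $[0,1]^2$. The terms before the $j$th vanish on $8^{-j}[0,3/2]^2$. Therefore,
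\begin{equation}\label{e_g}
g(8^{-j}y)=\ep_j\bigl(G(y)+O(j^{-2})\bigr),\quad y\in[0,3/2]^2.
\end{equation}
Let
\[
\dom=\bigl\{z\in\Cbb^d:\ |z_1|^2+g\bigl(|z_2|^2,\ |z_3|^2+\dots+|z_d|^2\bigr)<1\bigr\}.
\]
The function $g$ is convex, $g(0)=0$, and both partial derivatives of $g$ are positive on $[0,\infty)^2\setminus\{0\}$. Hence $\dom$ is bounded, convex and smooth, and the real Hessian of its defining function is positive definite off the $z_1$-axis. This axis meets $\partial\dom$ in one circle.

By restriction to a coordinate subspace, it suffices to consider $d=3$. Suppose that a holomorphic map $f(z)=\sum c_\alpha z^\alpha$ satisfies $|f|\asymp1/(1-r)$. Any two smooth defining functions are comparable, so averaging $|f|^2$ over tori gives
\begin{equation}\label{e_mean}
\sum_\alpha|c_\alpha|^2s^\alpha\asymp\Delta(s)^{-2},\quad\text{where }\Delta(s)=1-s_1-g(s_2,s_3),
\end{equation}
for all $s\in(0,\infty)^3$ with $\Delta(s)>0$. For $x=(x_0,x_1,x_2)\in\Rbb^3$, put
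\[
S_j(x)=\Bigl(e^{-\ep_j(1+(x_0+2x_1+2x_2)/j)},\ 8^{-j}e^{x_1/j},\ 8^{-j}e^{x_2/j}\Bigr)
\]
and $H(x)=x_0-\sqrt{x_1^2+x_2^2}$. For fixed $x$ and $j\to\infty$, \eqref{e_g} gives
\[
\Delta(S_j(x))=\frac{\ep_j}{j}\bigl(H(x)+O(1/j)\bigr).
\]

Fix $N$ distinct unit vectors $\theta_i\in\Rbb^2$. Put $x^0=(1,0,0)$ and $x^i=(1+R,R\theta_i)$, $1\le i\le N$. Let $H_{ik}=H((x^i+x^k)/2)$. Then $H_{00}=H_{0i}=H_{ii}=1$. Choose $R$ so large that $H_{ik}\ge N$ for distinct $i,k\ge1$. For large $j$, consider the following vectors in $\ell^2$:
\[
\Psi_i=\frac{\ep_j}{j}\Bigl(|c_\alpha|\,S_j(x^i)^{\alpha/2}\Bigr)_\alpha,\quad 0\le i\le N.
\]
The logarithms of the coordinates of $S_j(x)$ are affine in $x$. So \eqref{e_mean}, applied at $S_j((x^i+x^k)/2)$, gives $\langle\Psi_i,\Psi_k\rangle\asymp H_{ik}^{-2}$ for large $j$, with constants depending only on $f$ and $\dom$. By \eqref{e_bessel}, $N^2\le C(N+1)$. This is false for large $N$.

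\subsubsection{Part \textup{(b)}}
Suppose that $|f|\asymp w\circ r$ on $\mathcal S$. The map $g(x)=f(xx^{\top})$ is holomorphic in the unit ball of $\Cbb^2$; let $g=\sum g_n$ be its homogeneous expansion. Fix pairwise non-parallel unit vectors $v_1,\dots,v_N\in\Rbb^2$. For $0<t<1$, define functions on the unitary group $U(2)$ by
\[
\Psi_0(U)=f(t\,UU^{\top}),\qquad\Psi_i(U)=g(\sqrt t\,Uv_i).
\]
We regard them as elements of $L^2$ for the normalized Haar measure. Their norms are comparable to $w(t)$.

Let $\Pi=v_iv_i^{\top}$ and $U_\theta=\Pi+e^{\mathrm i\theta}(I-\Pi)$. Then $U_\theta U_\theta^{\top}=\Pi+e^{2\mathrm i\theta}(I-\Pi)$. By the mean value property, the average of $\Psi_0(UU_\theta)$ over $\theta$ equals $\Psi_i(U)$. Also, $\Psi_i(UU_\theta)=\Psi_i(U)$. Hence $\langle\Psi_0,\Psi_i\rangle=\|\Psi_i\|^2$.

On the other hand, unitary invariance and polarization give
\[
\langle\Psi_i,\Psi_k\rangle=\sum_n\|g_n\|_2^2\,t^n\langle v_i,v_k\rangle^n,\quad i,k\ge1,
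\]
where $\|\cdot\|_2$ is the $L^2$-norm on the unit sphere. For $i\ne k$, this sum stays bounded as $t\to1$, because $|\langle v_i,v_k\rangle|<1$. Divide \eqref{e_bessel} by $w(t)^4$ and let $t\to1$. We obtain $N^2\le CN$, again a contradiction for large $N$. \qed

\section{Applications}\label{s_appl}

\subsection{Aleksandrov--Ryll--Wojtaszczyk polynomials}
Estimate \eqref{e_adm1} contains the following statement. For smooth strictly pseudoconvex domains, it is also within reach of the methods of \cite{Do96} and \cite{Au97}.

\begin{cory}
Let $\dom$ be as in Theorem~\ref{t_main}. There is $\de>0$ such that, for every $n\in\Nbb$, some homogeneous polynomials $W_1,\dots,W_d$ of degree $n$ satisfy $\de\le\max_q|W_q|\le1$ on $\partial\dom$.
\end{cory}

The number $d$ is the least possible, since $d-1$ such polynomials have a common zero on $\partial\dom$.

\subsection{Entire functions}
Let $w$ be a positive, continuous, non-decreasing function on $[0,+\infty)$ such that $w(t)/t^n\to\infty$ for every $n$. By \cite{AD18}, $w(|z|)$ is equivalent to a finite sum of moduli of entire functions on $\Cbb^d$ if and only if $w$ is equivalent to a tropical weight.

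\begin{cory}
If $w$ is equivalent to a tropical weight on $[0,+\infty)$, then the least number of entire functions in such a sum is $d+1$.
\end{cory}

\begin{proof}
The construction of subsection~\ref{ss_main} for the ball works with $t_*=+\infty$ and $\Omega=\Cbb^d$. If $f:\Cbb^d\to\Cbb^d$ and $|f(z)|\asymp w(|z|)$, then $f$ is proper and $|z|\le C_\ep|f(z)|^\ep$ for every $\ep>0$. So the symmetric functions from subsection~\ref{ss_nec} are again constant by Liouville's theorem, a contradiction.
\end{proof}

In particular, two entire functions suffice on $\Cbb$, in place of the three used in \cite{AD18}.

\subsection{Bounded symmetric domains}

\begin{cory}
Let $\dom\subset\Cbb^d$ be a bounded symmetric domain in its standard circular realization. Problem \eqref{e_problem} is solvable if and only if $\dom$ is a product of balls, $M\ge d+1$, and $w$ is equivalent to a log-convex weight function.
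\end{cory}

\begin{proof}
Products of balls are covered by Theorem~\ref{t_main}. Any other $\dom$ has an irreducible factor of rank at least $2$. The Peirce $2$-space of a tripotent of rank $2$ cuts this factor in a Lie ball of dimension at least $3$, and the three-dimensional Lie ball is linearly equivalent to $\mathcal S$; see \cite{Lo77}. Thus $\mathcal S$ is a linear section of $\dom$, and Theorem~\ref{t_counter}(b) applies.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AD12}
E.~Abakumov and E.~Doubtsov, \emph{Reverse estimates in growth spaces}, Math. Z. \textbf{271} (2012), 399--413.

\bibitem{AD15}
E.~Abakumov and E.~Doubtsov, \emph{Moduli of holomorphic functions and logarithmically convex radial weights}, Bull. Lond. Math. Soc. \textbf{47} (2015), 519--532; arXiv:1301.6216.

\bibitem{AD18}
E.~Abakumov and E.~Doubtsov, \emph{Approximation by proper holomorphic maps and tropical power series}, Constr. Approx. \textbf{47} (2018), 321--338.

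\bibitem{Al86}
A.~B. Aleksandrov, \emph{Proper holomorphic mappings from the ball to the polydisk}, Dokl. Akad. Nauk SSSR \textbf{286} (1986), 11--15.

\bibitem{AS}
N.~Alon and J.~H. Spencer, \emph{The probabilistic method}, third ed., Wiley, Hoboken, NJ, 2008.

\bibitem{Au97}
D.~Auroux, \emph{Asymptotically holomorphic families of symplectic submanifolds}, Geom. Funct. Anal. \textbf{7} (1997), 971--995.

\bibitem{BDL99}
J.~Bonet, P.~Doma\'nski, and M.~Lindstr\"om, \emph{Essential norm and weak compactness of composition operators on weighted Banach spaces of analytic functions}, Canad. Math. Bull. \textbf{42} (1999), 139--148.

\bibitem{De82}
J.-P. Demailly, \emph{Estimations $L^2$ pour l'op\'erateur $\bar\partial$ d'un fibr\'e vectoriel holomorphe semi-positif au-dessus d'une vari\'et\'e k\"ahl\'erienne compl\`ete}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{15} (1982), 457--511.

\bibitem{Do96}
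S.~K. Donaldson, \emph{Symplectic submanifolds and almost-complex geometry}, J. Differential Geom. \textbf{44} (1996), 666--705.

\bibitem{HX26}
H.~Hedenmalm and S.-Y. Xie, \emph{Uniform Green packing and quantitative transversality on compact Riemann surfaces}, preprint, 2026, arXiv:2610.14990.

\bibitem{HW68}
L.~H\"ormander and J.~Wermer, \emph{Uniform approximation on compact sets in $\Cbb^n$}, Math. Scand. \textbf{23} (1968), 5--21.

\bibitem{Ko07}
P.~Kot, \emph{Homogeneous polynomials on strictly convex domains}, Proc. Amer. Math. Soc. \textbf{135} (2007), 3895--3903.

\bibitem{KP11}
E.~G. Kwon and M.~Pavlovi\'c, \emph{BiBloch mappings and composition operators from Bloch type spaces to BMOA}, J. Math. Anal. Appl. \textbf{382} (2011), 303--313.

\bibitem{Lo77}
O.~Loos, \emph{Bounded symmetric domains and Jordan pairs}, Lecture notes, University of California, Irvine, 1977.

\bibitem{Mc94}
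J.~D. McNeal, \emph{Estimates on the Bergman kernels of convex domains}, Adv. Math. \textbf{109} (1994), 108--139.

\bibitem{RU91}
W.~Ramey and D.~Ullrich, \emph{Bounded mean oscillation of Bloch pull-backs}, Math. Ann. \textbf{291} (1991), 591--606.

\bibitem{Ru80}
W.~Rudin, \emph{Function theory in the unit ball of $\Cbb^n$}, Springer-Verlag, New York, 1980.

\bibitem{RW83}
J.~Ryll and P.~Wojtaszczyk, \emph{On homogeneous polynomials on a complex ball}, Trans. Amer. Math. Soc. \textbf{276} (1983), 107--116.

\end{thebibliography}

\end{document}
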